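\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\Msk{\mathbb{M}^3_{\operatorname{skw}}}
\newcommand\SO{\operatorname{SO}(3)}
\newcommand\sym{\operatorname{sym}}
\newcommand\dist{\operatorname{dist}}
\newcommand\ud{\,\mathrm{d}}
\newcommand\dd{\mathsf{d}}
\newcommand\eps{\varepsilon}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\tE{\widetilde{\mathcal{E}}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
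\newcommand\cJ{\mathcal{J}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cW{\mathcal{W}}
\newcommand\dK{\mathfrak{d}_K}

\title{Sharp estimates in the general homogenization of bending-torsion theory for inextensible rods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bending regime of a nonlinearly elastic rod of thickness $h$ made of an arbitrary composite. The stored energy is frame indifferent and lies between $\eta_1\dist^2(\cdot,\SO)$ and $\eta_2\dist^2(\cdot,\SO)$. No periodicity, continuity or quadratic expansion is assumed. We define by cell problems a convex rod energy which reproduces the $3D$ minimal energy under Lipschitz loads up to an error $C\sqrt{\eta_2h}$, and we show that on this class no local rod model does better. If the upper bound holds only near $\SO$, the error is still a power of $h$. We deduce a necessary and sufficient condition for $\Gamma$-convergence and a formula for the limit in the optimal range $\eta_2=o(1/h)$, and we determine all possible limits. For materials with a uniform quadratic expansion, we express the abstract quadratic form of Marohni\'c and Vel\v{c}i\'c through linear compliances.
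\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the passage from $3D$ nonlinear elasticity to bending-torsion theory for rods with arbitrary microstructure. What is new is that the passage is quantitative, with the optimal error, and that the material need not have a quadratic expansion at the identity.

The bending-torsion theory of homogeneous rods was derived by $\Gamma$-convergence in \cite{MM03}, on the basis of the rigidity theorem of \cite{FJM02}. Periodic composites were treated in \cite{Neu12}. The work closest to ours is \cite{MV16}. There Marohni\'c and Vel\v{c}i\'c remove periodicity and prove that, along a subsequence, the scaled energies converge to $\int_0^LQ_0(x_1,R^tR')\ud x_1$, where $R$ is the frame of the rod and $Q_0(x_1,\cdot)$ is a quadratic form. They assume fixed ellipticity constants and a quadratic expansion, uniform in the position and in $h$. The form $Q_0$ is obtained by differentiating an abstract set function, and there is no error estimate.

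This theory has since been extended in several directions. In \cite{BV17} the authors include perforated domains and prove that the effective quadratic forms are locally limits of periodic ones. Convergence of equilibria is proved in \cite{Paw17}, periodic prestrain is studied in \cite{BNS20}, and random, linearly elastic rods in \cite{DLNW23}. For elastoplastic and viscoelastic rods see \cite{NR24,NR26}. In all these works the elastic energy is quadratic to leading order. For linearized beams, unbounded elasticity tensors which are of size $o(1/h)$ and bounded in $L^1$ were considered in \cite{CLP16}. We are not aware of an error estimate for nonlinear rods with general microstructure.

We keep only frame indifference and the bounds by $\eta_1\dist^2(\cdot,\SO)$ and $\eta_2\dist^2(\cdot,\SO)$. We cut the rod into short cells, load each cell by a couple $M$, and denote its complementary energy per unit length by $\Phi^h(x_1,M)$. The Legendre transform of $\Phi^h$ is the density of a rod energy $\cF^h$. The main result is Theorem \ref{thm:rate}. It compares $\cF^h$ with the scaled $3D$ energy $\cE^h$:
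$$\big|\inf(\cE^h+\cG)-\inf(\cF^h+\cG)\big|\le C\sqrt{\eta_2h}$$
for every Lipschitz load $\cG$, with $C$ independent of $\eta_2$ and of the microstructure. If, as in \cite{MV16}, the upper bound is required only near $\SO$, we obtain the error $Ch^\alpha$ with $\alpha>0$. Theorem \ref{thm:gamma} then shows that $\cE^h$ $\Gamma$-converges if and only if $\Phi^h$ converges weakly-$*$, and gives the limit. Theorem \ref{thm:quad} recovers the result of \cite{MV16} and computes $Q_0$ from the linear compliance of the pieces $(0,t)$ of the rod.

Section \ref{sec:opt} shows that these results are optimal in three respects. The error $\sqrt{\eta_2h}$ cannot be improved by any local rod model (Theorem \ref{thm:sharp}). For $\eta_2\sim1/h$ the $\Gamma$-limit need not be an integral functional (Corollary \ref{cor:nonlocal}). If $\eta_2\to\infty$, however slowly, every coercive convex density which vanishes at zero occurs in the limit (Theorem \ref{thm:closure}). We do not determine the best exponent $\alpha$, nor the set of limits for fixed $\eta_1,\eta_2$.

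Several of the ideas come from elsewhere. The duality criterion for one-dimensional functionals is due to Marcellini and Sbordone \cite{MS77}. The choice of the cuts in Proposition \ref{prop:lower} is a form of the energy argument for Saint-Venant's principle \cite{Tou65}. To convexify at the optimal rate we use a lemma of B\'ar\'any and Grinberg \cite{BG81}. Averaging Lipschitz truncations with a power weight follows Lewis \cite{Lew93}. The linearization in Theorem \ref{thm:quad} is in the spirit of \cite{DNP02,MN11}. Our examples have wells at a distance of the order of the strain, as in \cite{Sch08}, and exploit the energy of transition layers between incompatible wells, cf.\ \cite{BJ15}.

\subsection{Notation}
We write $\M^3$ for the $3\times3$ matrices, with the Frobenius product $A\cdot B$ and norm $|A|$, and $\Msk$ for the skew symmetric ones. We put $\dd(F)=\dist(F,\SO)$, $\iota(v)=v\otimes e_1$ and $\nabla_h=(\partial_1,\frac1h\partial_2,\frac1h\partial_3)$. The characteristic function of $S$ is $\chi_S$. A star denotes the Legendre transform, $g^*(M)=\sup_A\{M\cdot A-g(A)\}$; for integrands it is taken in the last variable. The symbol $\|\cdot\|$ is the norm of $L^2(\Omega)$, and functions of $x_1$ are also regarded as functions on $\Omega$. The positive constants $c,C$ may change from line to line.

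\section{Derivation of the model}

Let $\omega\subset\R^2$ be a bounded connected Lipschitz domain with $\int_\omega x_2=\int_\omega x_3=\int_\omega x_2x_3=0$. Put $\Omega=(0,L)\times\omega$, $\mu_i=\int_\omega x_i^2$, $d_\omega=(0,x_2,x_3)^t$ and $\cR=W^{1,2}((0,L);\SO)$. Throughout, $0<h\le\min\{1,L/4\}$.

\subsection{General framework}

\begin{definition}[Material law]
Let $0<\eta_1\le\eta_2$ and $0<\rho\le\infty$. A Borel function $W:\Omega\times\M^3\to[0,\infty]$ belongs to $\cW(\eta_1,\eta_2,\rho)$ if, for almost every $x$,
\begin{align}
&W(x,RF)=W(x,F)\quad\text{for all }F\in\M^3,\ R\in\SO;\tag{W1}\\
&W(x,F)\ge\eta_1\dd(F)^2\ \text{ for all }F,\qquad W(x,F)\le\eta_2\dd(F)^2\ \text{ if }\dd(F)^2\le\rho.\tag{W2}
\end{align}
\end{definition}

\begin{definition}[Admissible family]\label{def:adm}
A family $(W^h)$ is admissible if one of the following holds:
\begin{enumerate}[(i)]
\item $W^h\in\cW(\eta_1,\eta_2,\rho)$ with constants independent of $h$;
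\item $W^h\in\cW(\eta_1,\eta_2(h),\infty)$ with $\eta_1$ independent of $h$ and $h\eta_2(h)\to0$.
\end{enumerate}
\end{definition}

Case (i) is the class of \cite{MV16} with both hypotheses on the quadratic expansion deleted. The scaled energy over an interval $J$ is
$$\cE^h(y;J)=\frac1{h^2}\int_{J\times\omega}W^h(x,\nabla_hy)\ud x,\qquad \cE^h(y)=\cE^h(y;(0,L)).$$
We view $\cE^h$ as a function of $\nabla_hy$, $y\in W^{1,2}(\Omega;\R^3)$, and extend it by $+\infty$ to $L^2(\Omega;\M^3)$. A \emph{local rod energy} is a functional
$$\cF(R)=\int_0^Lf(x_1,R^tR')\ud x_1,\qquad R\in\cR,$$
with a measurable density $f\ge0$, extended in the same way. $\Gamma$-convergence refers to the strong topology of $L^2(\Omega;\M^3)$. We measure the distance of two such functionals by
$$\dK(\cE,\cF)=\sup_{\cG}\big|\inf(\cE+\cG)-\inf(\cF+\cG)\big|,$$
where $\cG$ runs over all $K$-Lipschitz real functions on $L^2(\Omega;\M^3)$. For example, the work of a dead load $g\in L^2((0,L);\R^3)$ with zero resultant is a Lipschitz function of $\nabla_hy$.

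\begin{theorem}[{\cite[Theorem 3.1]{FJM02}, \cite[Theorem 1.1]{CDM14}}]\label{thm:rig}
Let $U\subset\R^3$ be a bounded connected Lipschitz domain and $\varphi\in W^{1,2}(U;\R^3)$.
\begin{enumerate}[(a)]
\item There is $R\in\SO$ with $\|\nabla\varphi-R\|_{L^2(U)}\le C(U)\|\dd(\nabla\varphi)\|_{L^2(U)}$.
\item If $1<p<q<\infty$ and $\dd(\nabla\varphi)=f+g$ with $f\in L^p$, $g\in L^q$, then $\nabla\varphi=R+F+G$ with $R\in\SO$, $\|F\|_{L^p}\le C\|f\|_{L^p}$, $\|G\|_{L^q}\le C\|g\|_{L^q}$ and $C=C(U,p,q)$.
\end{enumerate}
\end{theorem}

A \emph{slab} is the product of $\omega$ and an interval whose length lies in $[h,2h]$.

\begin{lemma}\label{lem:slab}
Let $J\times\omega$ be divided into consecutive slabs $S_k$, and let $y\in W^{1,2}(J\times\omega;\R^3)$. Put $\eps_k=h^{-2}\int_{S_k}\dd(\nabla_hy)^2$ and $\eps=\sum_k\eps_k$. There are $R_k\in\SO$ and $R^h\in W^{1,2}(J;\SO)$ such that, with $C=C(\omega)$,
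\begin{align}
\int_{S_k}|\nabla_hy-R_k|^2&\le Ch^2\eps_k,& |R_{k+1}-R_k|^2&\le Ch(\eps_k+\eps_{k+1}),\label{slab1}\\
\int_{J\times\omega}|\nabla_hy-R_k|^2&\le C|J|^2\eps,& |R_k-R_l|^2&\le C|J|\eps,\label{slab2}\\
\int_{J\times\omega}|\nabla_hy-R^h|^2&\le Ch^2\eps,& \int_J|(R^h)'|^2&\le C\eps.\label{slab3}
\end{align}
\end{lemma}
\begin{proof}
The map
\begin{equation}\label{blowup}
\varphi(z)=h^{-1}y(t+hz_1,z_2,z_3)
\end{equation}
has gradient $\nabla_hy$. Apply Theorem \ref{thm:rig}(a) to it on the sets corresponding to $S_k$ and $S_k\cup S_{k+1}$. The constant is uniform, because these sets are covered by boundedly many translates of $(0,1)\times\omega$ with overlaps of length at least $1/2$. This gives \eqref{slab1}. Summation and the Cauchy--Schwarz inequality give \eqref{slab2}. For \eqref{slab3}, interpolate the $R_k$ along geodesics between the midpoints of the slabs.
\end{proof}

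By \eqref{slab3}, if $h_n\to0$ and $\cE^{h_n}(y_n)$ is bounded, then a subsequence of $\nabla_{h_n}y_n$ converges in $L^2$ to some $R\in\cR$, and $c\eta_1\|R'\|^2\le\liminf\cE^{h_n}(y_n)$ along it.

Every $A\in L^2((0,L);\Msk)$ equals $R^tR'$ for a unique $R\in\cR$ with prescribed $R(0)$. We call $R$ a frame of $A$.

\begin{lemma}\label{lem:frame}
Let $R,\bar R$ be frames of $A,\bar A$, and put $\Lambda=1+\|A\|+\|\bar A\|$. For $\zeta\in W^{1,2}_0(0,L)$,
\begin{equation}\label{frame1}
\Big|\int_0^L\zeta(A-\bar A)\Big|\le C\Lambda\|\zeta'\|\,\|R-\bar R\|.
\end{equation}
If $R(0)=\bar R(0)$ and $P(x_1)=\int_0^{x_1}(A-\bar A)$, then
\begin{equation}\label{frame2}
\|R-\bar R\|_{L^\infty}\le\int_0^L|A-\bar A|,\qquad\|R-\bar R\|\le C\Lambda\|P\|.
\end{equation}
\end{lemma}
\begin{proof}
Write $A-\bar A=(R-\bar R)^tR'+\bar R^t(R-\bar R)'$ and integrate the last term by parts. This gives \eqref{frame1}. For \eqref{frame2}, note that $|R-\bar R|=|R\bar R^t-I|$, and integrate $(R\bar R^t)'=RP'\bar R^t$ first directly and then by parts.
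\end{proof}

\subsection{Definition of the effective energy density}

Let $W^h\in\cW(\eta_1,\eta_2,\rho)$. We put $\widetilde W^h=\min\{W^h,\eta_2\dd^2\}\in\cW(\eta_1,\eta_2,\infty)$ and denote the corresponding energy by $\tE^h$. The two densities agree where $\dd^2\le\rho$, hence everywhere if $\rho=\infty$. Divide $(0,L)$ into $N$ \emph{cells} of length $\delta=L/N\ge4h$.

\begin{definition}[Cell problem]
Let $J=(a,a+\delta)$ be a cell and $A\in\Msk$. If $\delta|A|\le1$, set
$$m_J(A)=\frac1\delta\inf\Big\{\tE^h(y;J):\ y(a,\cdot)=hd_\omega,\ \ y(a+\delta,\cdot)-he^{\delta A}d_\omega\text{ is constant}\Big\},$$
where $y\in W^{1,2}(J\times\omega;\R^3)$. Otherwise set $m_J(A)=\infty$. For $x_1\in J$ define
$$\Phi^h(x_1,\cdot)=m_J^*,\qquad f^h(x_1,\cdot)=m_J^{**}.$$
The local rod energy with density $f^h$ is denoted by $\cF^h$.
\end{definition}

\begin{lemma}\label{lem:cell}
If $\delta|A|\le1$, then $c\eta_1|A|^2\le m_J(A)\le C\eta_2|A|^2$, and every competitor $y$ satisfies
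\begin{equation}\label{cellclose}
\eta_1\int_{J\times\omega}|\nabla_hy-I|^2\le C\delta^2\tE^h(y;J).
\end{equation}
The constants depend only on $\omega$. In particular $f^h(x_1,0)=0$, $f^h(x_1,A)\ge c\eta_1|A|^2$ and $0\le\Phi^h(x_1,M)\le C|M|^2/\eta_1$.
\end{lemma}
\begin{proof}
Extend $y$ rigidly to one more slab at each end. On these two slabs $\eps_k=0$, so the rotations of Lemma \ref{lem:slab} are $I$ and $e^{\delta A}$. Since $|e^{\delta A}-I|\ge c\delta|A|$, the lower bound and \eqref{cellclose} follow from \eqref{slab2}. For the upper bound take $R=e^{(x_1-a)A}$ and $y=\int_a^{x_1}Re_1+hRd_\omega$, for which $\nabla_hy=R(I+h\iota(Ad_\omega))$.
\end{proof}

\subsection{Error estimate}

In the next two propositions $K,\Lambda>0$ are given. The constants $C,\delta_0$ depend only on $\omega,L,\eta_1,K,\Lambda$, and not on $\eta_2$.

\begin{proposition}[Lower bound]\label{prop:lower}
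If $\delta\le\delta_0$ and $\tE^h(y)\le\Lambda$, there is $R\in\cR$ such that
$$\cF^h(R)+K\|\nabla_hy-R\|\le\tE^h(y)+C\Big(\delta+\frac{\eta_2h}\delta\Big).$$
\end{proposition}
\begin{proof}
Divide every cell into $\nu=\lfloor\delta/h\rfloor$ equal slabs and apply Lemma \ref{lem:slab} on $(0,L)$. The sum of all $\eps_k$ is at most $\Lambda/\eta_1$. Put $p=\lfloor\nu/2\rfloor\ge\delta/(4h)$.

We modify $y$ near each of the $2N$ cell ends. Fix one end, number the slabs of its cell starting from that end, and let $s\in\{1,\dots,p\}$ be an index to be chosen. Let $r(x)=R_s(x_1,hx_2,hx_3)^t+\text{const}$ have the same mean as $y$ on $S_s$. Replace $y$ by $r+\vartheta(y-r)$, where $\vartheta(x_1)$ vanishes on $S_1,\dots,S_{s-1}$, passes affinely from $0$ to $1$ on $S_s$, and equals $1$ afterwards. By the Poincar\'e inequality and \eqref{slab1}, $\int_{S_s}|y-r|^2\le Ch^4\eps_s$. Hence the new energy on $S_1\cup\dots\cup S_s$ is at most $C\eta_2\eps_s$. The old one was at least $\eta_1\sum_{k\le s}\eps_k$.

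Let $R_i^-$ and $R_i^+$ be the rotations $R_s$ used at the left and right end of the $i$-th cell $J_i=(a_i,a_{i+1})$. By \eqref{slab2} on that cell, $(R_i^-)^tR_i^+=e^{\delta A_i}$ with
\begin{equation}\label{Ai}
|\delta A_i|^2\le C\delta\,\tE^h(y;J_i),
\end{equation}
which is at most $1$ if $\delta_0$ is small. After a rigid motion, the modified map on $J_i\times\omega$ is a competitor for $m_{J_i}(A_i)$. Let $R$ be the frame of $\sum_iA_i\chi_{J_i}$ with $R(0)=R_1^-$. Then
\begin{equation}\label{low1}
\cF^h(R)\le\sum_i\delta\,m_{J_i}(A_i)\le\tE^h(y)+\sum_{\rm ends}\Big(C\eta_2\eps_s-\eta_1\sum_{k\le s}\eps_k\Big).
\end{equation}
By construction $|R(a_{i+1})-R_i^+|=|R(a_i)-R_i^-|$. Therefore, by \eqref{slab1},
$$\max_i|R(a_i)-R_i^-|\le\sum_{i<N}|R_i^+-R_{i+1}^-|\le C\sum_{\rm ends}\sum_{k\le s}\sqrt{h\eps_k}.$$
Inside $J_i$ we compare $\nabla_hy$ with $R_i^-$ by \eqref{slab2}, and $R$ with $R(a_i)$ by \eqref{Ai}. This gives
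\begin{equation}\label{low2}
\|\nabla_hy-R\|\le C\delta+C\sum_{\rm ends}\sum_{k\le s}\sqrt{h\eps_k}.
\end{equation}
Add $K$ times \eqref{low2} to \eqref{low1}, and use $CK\sqrt{h\eps_k}\le\frac12\eta_1\eps_k+Ch$. Each end contributes at most
$$C\eta_2\eps_s-\frac{\eta_1}2\sum_{k\le s}\eps_k+Chs.$$
By Lemma \ref{lem:choice}, with $T=C\eta_2/\eta_1$, we can choose $s$ so that this is at most $C\eta_2(p^{-1}\sum_{k\le p}\eps_k+h)$. The sum over the $2L/\delta$ ends is at most $C\eta_2h/\delta$.
\end{proof}

\begin{proposition}[Upper bound]\label{prop:upper}
If $\cF^h(R)\le\Lambda$, there is $y\in W^{1,2}(\Omega;\R^3)$ such that
$$\tE^h(y)+K\|\nabla_hy-R\|\le\cF^h(R)+C\delta.$$
\end{proposition}
\begin{proof}
We replace $A=R^tR'$ successively by three fields $\bar A,\hat A,B$ which are constant on the cells. Their values on $J_i$ carry the index $i$, and all frames start at $R(0)$. Write $m_i=m_{J_i}$.

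Let $\bar A_i$ be the mean of $A$ on $J_i$. Jensen's inequality gives $\sum_i\delta\,m_i^{**}(\bar A_i)\le\cF^h(R)$. The primitive of $A-\bar A$ vanishes at the cell ends, and $\|A\|\le C$. By \eqref{frame2}, the frame changes by at most $C\delta$ in $L^2$.

The epigraph of $m_i^{**}$ is the closed convex hull of that of $m_i$. Hence there is a finitely supported probability measure $\pi_i$ on $\Msk$ whose barycentre is within $\delta$ of $\bar A_i$, and such that $\int m_i\ud\pi_i\le m_i^{**}(\bar A_i)+\delta$. Put $K'=K|\Omega|^{1/2}$. Move to the origin every atom $Z$ of $\pi_i$ with $m_i(Z)>K'|Z|$. Let $\hat\pi_i$ be the resulting measure and $\hat A_i$ its barycentre. As $m_i(0)=0$,
\begin{equation}\label{up1}
\int m_i\ud\hat\pi_i+K'|\hat A_i-\bar A_i|\le m_i^{**}(\bar A_i)+C\delta.
\end{equation}
By the first inequality in \eqref{frame2}, $K$ times the $L^2$ distance between the frames of $\hat A$ and $\bar A$ is at most $K'\sum_i\delta|\hat A_i-\bar A_i|$.

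All atoms of $\hat\pi_i$ satisfy $c\eta_1|Z|^2\le m_i(Z)\le K'|Z|$. So the vectors $(Z,m_i(Z))\in\Msk\times\R$ are bounded by $C$. Lemma \ref{lem:round} provides atoms $B_i$ of $\hat\pi_i$ such that, for all $k$,
$$\Big|\sum_{i\le k}(B_i-\hat A_i)\Big|+\Big|\sum_{i\le k}\Big(m_i(B_i)-\int m_i\ud\hat\pi_i\Big)\Big|\le C.$$
By \eqref{frame2}, the frame $R_B$ of $B$ is within $C\delta$ of the frame of $\hat A$. Together with \eqref{up1} this yields
$$\sum_i\delta\,m_i(B_i)+K\|R_B-R\|\le\cF^h(R)+C\delta.$$

Take competitors $y_i$ for $m_i(B_i)$ with $\tE^h(y_i;J_i)\le\delta(m_i(B_i)+\delta)$. Put $y=R_B(a_i)y_i+c_i$ on $J_i\times\omega$. Since $R_B(a_{i+1})=R_B(a_i)e^{\delta B_i}$, the vectors $c_i$ can be chosen so that the traces match. By (W1) the energies of the pieces are unchanged. By \eqref{cellclose} and the boundedness of $B$, we have $\|\nabla_hy-R_B\|\le C\delta$.
\end{proof}

\begin{theorem}\label{thm:rate}
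Let $W^h\in\cW(\eta_1,\eta_2,\rho)$ and $K>0$.
\begin{enumerate}[(a)]
\item Let $\rho=\infty$. There are $C,\delta_0>0$, depending only on $\omega,L,\eta_1,K$, such that
$$\dK(\cE^h,\cF^h)\le C\Big(\delta+\frac{\eta_2h}\delta\Big)\qquad\text{if }4h\le\delta\le\delta_0.$$
In particular, if $\eta_2h$ is small and $N=\lfloor L/\sqrt{\eta_2h}\rfloor$, then $\dK(\cE^h,\cF^h)\le C\sqrt{\eta_2h}$.
\item Let $\rho<\infty$. The same estimates hold with the additional term $Ch^\alpha$, where $\alpha=c(\omega)\eta_1/\eta_2$ and $C,\delta_0$ may also depend on $\eta_2,\rho$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\cG$ be $K$-Lipschitz. All our energies vanish at the constant field $I$. If $\tE^h(y)+\cG(\nabla_hy)\le\cG(I)+1$, then
$$\tE^h(y)\le1+K\|\nabla_hy-I\|\le C+C\,\tE^h(y)^{1/2}.$$
So in $\inf(\tE^h+\cG)$ it suffices to consider energies below some $\Lambda=\Lambda(\omega,L,\eta_1,K)$. The same holds for $\cF^h$. Propositions \ref{prop:lower} and \ref{prop:upper} now give $\dK(\tE^h,\cF^h)\le C(\delta+\eta_2h/\delta)$, which is (a). For (b), the inequality $\tE^h\le\cE^h$ and Lemma \ref{lem:trunc} give $\dK(\cE^h,\tE^h)\le Ch^\alpha$.
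\end{proof}

\subsection{Identification of $\Gamma$-limit}

A \emph{convex rod density} is a measurable function $f:(0,L)\times\Msk\to[0,\infty]$ which is convex and lower semicontinuous in $A$ and satisfies $f(x_1,0)=0$ and $f(x_1,A)\ge c_1|A|^2$ for some $c_1>0$. Let $H=L^2((0,L);\Msk)$. By \cite{Roc68}, for such $f$ the functionals $\int_0^Lf(x_1,A(x_1))\ud x_1$ and $\int_0^Lf^*(x_1,M(x_1))\ud x_1$ on $H$ are Legendre transforms of each other.

\begin{theorem}\label{thm:gamma}
Let $(W^h)$ be admissible. Choose any cell length $\delta=\delta(h)$ with $\delta\to0$ and $\eta_2h/\delta\to0$. For a sequence $h_n\to0$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\cE^{h_n}$ $\Gamma$-converges;
\item for every $M\in\Msk$, $\Phi^{h_n}(\cdot,M)$ converges weakly-$*$ in $L^\infty(0,L)$ to some $\Phi(\cdot,M)$.
\end{enumerate}
In that case $f=\Phi^*$ is a convex rod density, and the $\Gamma$-limit is the local rod energy with density $f$. Every sequence has a subsequence for which (a) and (b) hold. If $\eta_2$ is fixed, then $f(x_1,A)\le C\eta_2|A|^2$.
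\end{theorem}
\begin{proof}
The lower and upper $\Gamma$-limits of nonnegative functionals $\cE_n$ at $Y$ are the suprema over $K$ of the lower and upper limits of $\inf(\cE_n+K\|\cdot-Y\|)$; see \cite[Chapter 9]{DM93}. By Theorem \ref{thm:rate} we may therefore replace $\cE^{h_n}$ by $\cF^{h_n}$.

Convexity and Lemma \ref{lem:cell} imply
\begin{equation}\label{lip}
|\Phi^h(x_1,M)-\Phi^h(x_1,M')|\le C(|M|+|M'|)|M-M'|.
\end{equation}
A diagonal argument over a countable dense set of matrices gives (b) on a subsequence. We always take the version of $\Phi$ which is continuous in $M$. It is convex in $M$ and satisfies $0\le\Phi\le C|M|^2$, so $f=\Phi^*$ is a convex rod density. If $\eta_2$ is fixed, Lemma \ref{lem:cell} gives $\Phi(x_1,M)\ge M\cdot A-C\eta_2|A|^2$, which is the asserted upper bound for $f$.

Assume (b). On $H$ put $\cJ_n(A)=\int_0^Lf^{h_n}(x_1,A)$ and $\cJ(A)=\int_0^Lf(x_1,A)$. Then $\cJ_n^*(M)\to\cJ^*(M)$ for step functions $M$. By \eqref{lip} this holds uniformly on compact subsets of $H$.

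Let $R_n\to R$ in $L^2$ with $\cF^{h_n}(R_n)$ bounded. Then $R_n\rightharpoonup R$ in $W^{1,2}$, so $A_n=R_n^tR_n'\rightharpoonup A=R^tR'$ in $H$. For every $M\in H$,
$$\liminf_n\cJ_n(A_n)\ge\lim_n\big((M,A_n)_H-\cJ_n^*(M)\big)=(M,A)_H-\cJ^*(M).$$
The supremum over $M$ gives the liminf inequality.

Now let $A=R^tR'$ with $\cJ(A)<\infty$. Let $V_k$ be increasing finite-dimensional subspaces of $H$ with dense union, and let $P_k$ be the orthogonal projections. By Fenchel's duality theorem,
$$\inf_{B\in H}\big\{\cJ_n(B)+k\|P_k(B-A)\|_H\big\}=\max_{M\in V_k,\ \|M\|_H\le k}\big\{(M,A)_H-\cJ_n^*(M)\big\}.$$
For fixed $k$, the right-hand side converges to a number not larger than $\cJ(A)$. Hence there are $k_n\to\infty$ and $B_n\in H$ with
$$\limsup_n\big(\cJ_n(B_n)+k_n\|P_{k_n}(B_n-A)\|_H\big)\le\cJ(A).$$
The $B_n$ are bounded, so $B_n\rightharpoonup A$. By \eqref{frame2} their frames starting at $R(0)$ converge to $R$. This proves the limsup inequality, and hence (a).

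Conversely, assume (a). By what we have shown, all subsequential limits $\Phi$ give the same $\cJ$. They therefore have the same integrals $\int_0^t\Phi(x_1,M)\ud x_1=\cJ^*(M\chi_{(0,t)})$, and (b) follows.
\end{proof}

We now turn to the setting of \cite{MV16}. Suppose that case (i) of Definition \ref{def:adm} holds, and that there are quadratic forms $Q^h(x,\cdot)$ and a monotone function $r$ with $r(0+)=0$ such that
\begin{equation}\label{expansion}
|W^h(x,I+G)-Q^h(x,G)|\le r(|G|)|G|^2\qquad\text{for all $h$, almost all $x$ and all $G$}.
\end{equation}
Then $\eta_1|\sym G|^2\le Q^h(x,G)\le\eta_2|\sym G|^2$. The \emph{compliance} of an interval $J=(a,b)$ is the quadratic form
$$C^h_J(M)=\max_{u,\ B\in\Msk}\Big\{M\cdot B-\int_{J\times\omega}Q^h(x,\nabla_hu)\ud x:\ u(a,\cdot)=0,\ \ u(b,\cdot)-Bd_\omega\text{ is constant}\Big\}.$$
It is determined by three problems of linear elasticity, and it involves no cell length.

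\begin{theorem}\label{thm:quad}
Under these assumptions, $\cE^{h_n}$ $\Gamma$-converges if and only if $C^{h_n}_{(0,t)}(M)$ converges for all $t\in(0,L]$ and $M\in\Msk$. The limit density is then a positive definite quadratic form $Q_0(x_1,\cdot)$, and
$$Q_0^*(t,M)=\frac{\mathrm d}{\mathrm dt}\lim_{n\to\infty}C^{h_n}_{(0,t)}(M)\qquad\text{for almost every }t.$$
\end{theorem}
\begin{proof}
With Korn's inequality in place of Theorem \ref{thm:rig}(a), the estimates \eqref{slab1} and \eqref{slab2} hold for $h\nabla_hu$ in place of $\nabla_hy$, with skew matrices $B_k$ in place of $R_k$ and with $\eps_k=\int_{S_k}|\sym\nabla_hu|^2$. As in Lemma \ref{lem:cell}, for $|J|\ge h$ every competitor $(u,B)$ satisfies
\begin{equation}\label{lincoer}
|J|\,|B|^2+\int_{J\times\omega}|h\nabla_hu|^2\le C|J|^2\int_{J\times\omega}Q^h(x,\nabla_hu).
\end{equation}
Hence $0\le C_J^h(M)\le C|J||M|^2$, and the energy of the maximizer obeys the same bound.

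\emph{Step 1: linearization on short cells.} Fix $\ell\ge4$ and let $\ell h\le\delta\le2\ell h$. In this step the constants may depend on $\ell$. Let $\delta q_J(A)$ be the minimum of $\int_{J\times\omega}Q^h(x,\nabla_hu)$ over the competitors with $B=\delta A$, so that $q_J^*=C_J^h/\delta$. We claim that $m_J(A)-q_J(A)\to0$ as $h\to0$, uniformly over the cells and over bounded sets of $A$.

On $U=(0,\delta/h)\times\omega$ write the competitors of the two problems as
$$y(a+hz_1,z_2,z_3)=h(z+hv(z)),\qquad u(a+hz_1,z_2,z_3)=hv(z).$$
Each problem minimizes $h/\delta$ times an integral over $U$. The integrands are $h^{-2}\widetilde W^h(\cdot,I+h\nabla v)$ and $Q^h(\cdot,\nabla v)$, and both lie between $0$ and $\eta_2|\nabla v|^2$. In both problems $v=0$ on the left face. On the right face $v$ equals, up to a constant, $h^{-1}(e^{\delta A}-I)d_\omega$ and $h^{-1}\delta Ad_\omega$ respectively. These linear functions differ by $O(h)$.

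Let $v$ be an almost minimizer of either problem. It is bounded in $W^{1,2}(U)$, by \eqref{cellclose} or \eqref{lincoer}. Write $v=v_0+w$, where $v_0$ interpolates the boundary values linearly in $z_1$. Then $v_0$ is bounded in $W^{1,\infty}$. Apply Lemma \ref{lem:bdry} to $w$ with $\lambda_1=h^{-1/2}$, and put $\hat v=v_0+\hat w$. The energy increases by at most $C\lambda^2|\{\hat w\ne w\}|\le C/|\log h|$, and $\hat v$ remains bounded in $W^{1,2}$. Since $h|\nabla\hat v|\le C\sqrt h$, the two energies of $\hat v$ differ by at most $Cr(C\sqrt h)$. Finally, a correction of $v_0$ of size $O(h)$ in $W^{1,\infty}$ makes $\hat v$ a competitor for the other problem. It preserves these bounds and changes the quadratic energy by $O(h)$. This proves the claim.

Both $m_J$ and $q_J$ vanish at $0$ and are at least $c|A|^2$. Hence $m_J^*-C_J^h/\delta\to0$, uniformly over the cells and over bounded sets of $M$. By a diagonal argument this remains true for some $\delta=\delta(h)$ with $\delta\to0$ and $h/\delta\to0$. We fix such a choice.

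\emph{Step 2: additivity.} Fix $t$ and $M$. Split $(0,t)$ into intervals $J_i$ which are cells, except that the last one has length in $[\delta,2\delta)$. Competitors on the $J_i$ can be joined after adding infinitesimal rigid motions. So $\sum_iC^h_{J_i}(M)\le C^h_{(0,t)}(M)$.

Conversely, let $(u,B)$ be the maximizer on $(0,t)$. Modify $u$ at both ends of each $J_i$ as in Proposition \ref{prop:lower}, now with the infinitesimal rigid motion $h^{-1}B_s(x_1,hx_2,hx_3)^t+\text{const}$. After subtracting the one used at the left end, we obtain competitors $(u_i,B_i^+-B_i^-)$ on $J_i$. Their total energy exceeds that of $u$ by at most $\sum_{\rm ends}(C\eta_2\eps_s-\eta_1\sum_{k\le s}\eps_k)$. The linear version of \eqref{slab1}, applied after extending $u$ rigidly beyond $0$ and $t$, gives
$$\Big|B-\sum_i(B_i^+-B_i^-)\Big|\le C\sum_{\rm ends}\sum_{k\le s}\sqrt{h\eps_k}.$$
These are the error terms of \eqref{low1} and \eqref{low2}. The same choice of $s$ yields $C^h_{(0,t)}(M)\le\sum_iC^h_{J_i}(M)+Ch/\delta$.

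The last interval contributes $O(\delta)$. Thus the two steps show that
$$C^h_{(0,t)}(M)-\int_0^t\Phi^h(x_1,M)\ud x_1\to0.$$
A bounded sequence in $L^\infty(0,L)$ converges weakly-$*$ exactly when its primitives converge pointwise. So Theorem \ref{thm:gamma} gives the equivalence and the formula. The limit of $C^{h_n}_{(0,t)}$ is a quadratic form with Lipschitz coefficients in $t$. Hence $\Phi(t,\cdot)$ is quadratic, and by the two-sided bounds so is its Legendre transform.
\end{proof}

By uniqueness of $\Gamma$-limits, $Q_0$ is the form constructed in \cite{MV16}.

\section{Optimality of the results}\label{sec:opt}

\subsection{Characterization of the strain}

Let $\Pi(F)$ be a Borel choice of a rotation nearest to $F$. The matrix $\Pi(F)^tF$ is symmetric, and near $\SO$ it equals $\sqrt{F^tF}$. Taylor expansion for small $|F-R|$, and the triangle inequality otherwise, give
\begin{equation}\label{taylor}
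|\Pi(F)^tF-\sym(R^tF)|\le C\min\{|F-R|,|F-R|^2\},\qquad R\in\SO.
\end{equation}
The scaled strain of $y$ is $E(y)=h^{-1}(\Pi(\nabla_hy)^t\nabla_hy-I)$. It satisfies $h|E(y)|=\dd(\nabla_hy)$.

Fix $\psi\in C_c^\infty(\omega)$ with $\int_\omega\psi=1$. For a symmetric matrix field $E$ on $\Omega$, define $\cA(E):(0,L)\to\Msk$ by
$$\cA(E)_{1i}=\frac1{\mu_i}\int_\omega x_iE_{11}\quad(i=2,3),\qquad\cA(E)_{23}=\int_\omega(E_{13}\partial_2\psi-E_{12}\partial_3\psi).$$
A direct computation gives $\cA(\sym\iota(v+Ad_\omega))=A$ for $v\in\R^3$ and $A\in\Msk$.

\begin{lemma}\label{lem:strain}
Let $R\in\cR$, $\|E(y)\|+\|R'\|\le\Lambda$ and $\zeta\in W^{1,2}_0(0,L)$. Then, with $C=C(\omega,L,\Lambda)$,
$$\Big|\int_0^L\zeta\big(\cA(E(y))-R^tR'\big)\Big|\le C\|\zeta'\|\big(h+\|\nabla_hy-R\|\big).$$
\end{lemma}
\begin{proof}
By \eqref{frame1} we may assume that $R$ is the field $R^h$ of \eqref{slab3}. Then $G=h^{-1}(R^t\nabla_hy-I)$ is bounded in $L^2$, and $\|E(y)-\sym G\|_{L^1}\le Ch$ by \eqref{taylor}. The pair $(G_{12},G_{13})$ is a gradient with respect to $(x_2,x_3)$, so it does not contribute to $\cA(\sym G)$. Thus $\cA(\sym G)=\cA(\sym\iota(Ge_1))$.

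Write $y=\bar y(x_1)+hRd_\omega+hv$, where $\bar y$ is the mean of $y$ over $\omega$. The Poincar\'e inequality on $\omega$ and \eqref{slab3} give $\|v\|\le Ch$. Moreover
$$Ge_1=h^{-1}(R^t\bar y'-e_1)+R^tR'd_\omega+R^t\partial_1v.$$
Hence $\cA(\sym G)=R^tR'+\cA(\sym\iota(R^t\partial_1v))$. After multiplication by $\zeta$ and integration by parts in $x_1$, the last term is at most $C\|(\zeta R)'\|\,\|v\|\le Ch\|\zeta'\|$.
\end{proof}

The next lemma says that phases with different dilations of the cross-section cannot coexist in a slab at small cost.

\begin{lemma}\label{lem:lock}
Let $\lambda_0,\dots,\lambda_q$ be distinct affine functions of $(x_2,x_3)$, and let $\Lambda,\eps>0$. There is $\gamma>0$ with the following property. Let $h\le\gamma$ and $S=(t,t+2h)\times\omega$. Let $j:S\to\{0,\dots,q\}$ be measurable, and let $\bar E$ be a symmetric matrix field on $S$ with
$$|\bar E|\le\Lambda,\qquad\bar E_{22}=\bar E_{33}=\lambda_{j(x)}(x_2,x_3),\qquad\bar E_{23}=0.$$
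If $\int_S|E(y)-\bar E|^2\le\gamma h$ for some $y\in W^{1,2}(S;\R^3)$, then $j$ is constant outside a set of measure at most $\eps|S|$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $\gamma_n\to0$. Transfer them to $U=(0,2)\times\omega$ by \eqref{blowup}. We obtain maps $\varphi_n$ whose strains $E_n$ satisfy $E_n-\bar E_n\to0$ in $L^2(U)$. So $\dd(\nabla\varphi_n)/h_n$ is the sum of a null sequence in $L^2$ and a bounded sequence in $L^\infty$. By Theorem \ref{thm:rig}(b), after a rotation $\nabla\varphi_n=I+h_n\nabla u_n$ and $\nabla u_n=F_n+G_n$, where $F_n\to0$ in $L^2$ and $G_n$ is bounded in $L^4$. By \eqref{taylor},
$$|E_n-\sym\nabla u_n|\le C(|F_n|+h_n|G_n|^2)\to0\quad\text{in }L^2(U).$$

Put $w_n=u_{n,2}+\mathrm iu_{n,3}$, $\partial=\frac12(\partial_2-\mathrm i\partial_3)$ and $\bar\partial=\frac12(\partial_2+\mathrm i\partial_3)$. Then $\bar\partial w_n\to0$ and $\operatorname{Re}\partial w_n-\lambda_{j_n}\to0$ in $L^2$. After subtracting constants and passing to a subsequence, $w_n\to w$ weakly in $W^{1,2}$ and strongly in $L^2$, with $\bar\partial w=0$. For compactly supported $v$ one has $\|\partial v\|_{L^2}=\|\bar\partial v\|_{L^2}$. Applying this to $w_n-w$ times a cut-off function, we find $\partial w_n\to\partial w$ in $L^2_{\rm loc}(U)$. Hence $\lambda_{j_n}\to\lambda:=\operatorname{Re}\partial w$ in measure, and $\lambda\in\{\lambda_0,\dots,\lambda_q\}$ almost everywhere.

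For almost every $z_1$, the function $\lambda(z_1,\cdot)$ is harmonic in the connected set $\omega$. It agrees with some $\lambda_k$ on a set of positive measure, and so everywhere. The map $z_1\mapsto w(z_1,\cdot)$ is continuous into $L^2(\omega)$, so $z_1\mapsto\lambda(z_1,\cdot)$ is continuous in the sense of distributions. Thus $k$ does not depend on $z_1$. Distinct affine functions agree only on null sets. Therefore $|\{j_n\ne k\}|\to0$, a contradiction.
\end{proof}

\subsection{Optimality of the error estimate}

Let $\beta\ge2\eta_1$ and $b=6\eta_1$, and let $h$ be so small that $1+hx_2>0$ on $\omega$. Consider the two-well material
\begin{equation}\label{example}
W^h(x,F)=\min\Big\{\beta\,\dd(F)^2,\ \ \beta\dist^2\big(F,(1+hx_2)\SO\big)+bh^2x_2^2\Big\}.
\end{equation}
It is continuous, isotropic and independent of $x_1$. It belongs to $\cW(\eta_1,\beta,\infty)$, because $\dd(F)^2\le2\dist^2(F,(1+hx_2)\SO)+6h^2x_2^2$.

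\begin{theorem}\label{thm:sharp}
Let $c_1>0$. There are $K,c>0$, depending only on $\omega,L,\eta_1,c_1$, such that for $\beta h\le c$ the energy of \eqref{example} satisfies
$$\dK(\cE^h,\cF)\ge c\sqrt{\beta h}$$
for every local rod energy $\cF$ with $\cF(R)\ge c_1\|R'\|^2$ on $\cR$. The density of $\cF$ may depend on $h$ and $\beta$, and it need not be convex.
\end{theorem}
\begin{proof}
Put $\ell=\sqrt{\beta h}$ and $D=\dK(\cE^h,\cF)+\ell^2$, with $K$ to be fixed in Step 2. Note that $h\le C\ell^2\le CD$. It suffices to prove $D\ge c\ell$ for small $\ell$, and we may assume $D\le1$.

\emph{Step 1: two states.} Let $O=(L/3,2L/3)$. Fix $\zeta\in C_c^\infty(0,L)$ with $0\le\zeta\le1$ and $\zeta=1$ on $O$. Put $E^0=\frac b{2\beta}\zeta x_2\,e_1\otimes e_1$. Since $\dist(F,s\SO)=|\Pi(F)^tF-sI|$ for $s>0$, completing the squares gives
\begin{gather*}
\cE^h(y)=X(y)+b\mu_2\int_0^L\zeta\,\cA(E(y))_{12}-\beta\|E^0\|^2,\\
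X(y)=\int_\Omega\min\Big\{\beta|E(y)-E^0|^2,\ \beta|E(y)-E^0-x_2I|^2+(1-\zeta)bx_2^2\Big\}\ge0.
\end{gather*}
For $i=0,1$, let $R^i$ be a frame of the field $A^i$ with $A^i_{12}=\frac b{2\beta}\zeta+i\chi_O$ and $A^i_{13}=A^i_{23}=0$. Set
$$y^i=\int_0^{x_1}R^ie_1+hR^id_\omega+i\,h^2\vartheta(x_1)R^i\big(0,\tfrac12(x_2^2-x_3^2),x_2x_3\big)^t,$$
where $\vartheta(x_1)=\min\{1,\dist(x_1,\R\setminus O)/h\}$. Then $|\nabla_hy^i-R^i|\le Ch$ and $E(y^0)=E^0$. Moreover $E(y^1)=E^0$ for $x_1\notin O$, and $E(y^1)=E^0+x_2I$ up to an error $Ch$ where $\vartheta=1$. On the remaining set, of measure $Ch$, the strain is bounded. Consequently
\begin{equation}\label{pure}
X(y^i)\le C\beta h,\qquad\cE^h(y^i)\le\Lambda_0=\Lambda_0(\omega,L,\eta_1).
\end{equation}

\emph{Step 2: comparison with $\cF$.} Put
$$\cL(R)=b\mu_2\int_0^L\zeta\,(R^tR')_{12}-\beta\|E^0\|^2,\qquad\cH=\cF-\cL.$$
By Lemma \ref{lem:strain} we can fix $K$ so that
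\begin{equation}\label{defK}
|\cE^h(y)-X(y)-\cL(R)|\le(K-1)\big(h+\|\nabla_hy-R\|\big)
\end{equation}
whenever $\cE^h(y)$ and $\cF(R)$ are at most $2\Lambda_0+3$.

Let $\cF(R)\le2\Lambda_0+2$. The load $K\|\cdot-R\|$ yields $y$ with $\cE^h(y)+K\|\nabla_hy-R\|\le\cF(R)+D$. By \eqref{defK},
\begin{equation}\label{star}
X(y)+\|\nabla_hy-R\|\le\cH(R)+CD.
\end{equation}
In particular $\cH(R)\ge-CD$. Similarly, the load $K\|\cdot-\nabla_hy^i\|$ yields $\bar R^i\in\cR$ with
$$\cF(\bar R^i)+K\|\bar R^i-\nabla_hy^i\|\le\cE^h(y^i)+D\le\Lambda_0+1.$$
By \eqref{pure} and \eqref{defK}, $\cH(\bar R^i)+\|\bar R^i-\nabla_hy^i\|\le CD$. Therefore
\begin{equation}\label{starstar}
\cH(\bar R^i)\le CD,\qquad\|\bar R^i-R^i\|\le CD.
\end{equation}

\emph{Step 3: mixing.} Divide $O$ into equal intervals of length $\ell'\in[\ell,2\ell]$, which we call periods. Let $\xi=\chi_O\sin(2\pi(x_1-L/3)/\ell')$ and $\bar A^i=(\bar R^i)^t(\bar R^i)'$. Consider the field equal to $\bar A^1$ on $\{\xi>0\}$ and to $\bar A^0$ elsewhere, and the field with the two roles exchanged. By locality, the values of $\cF$ at their frames add up to $\cF(\bar R^0)+\cF(\bar R^1)$, and the same is true of $\cH$. So one of the two fields, say $A$, has a frame $R$ with $\cF(R)\le2\Lambda_0+2$ and $\cH(R)\le CD$. By \eqref{star} there is $y$ of bounded energy with
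\begin{equation}\label{mix}
X(y)+\|\nabla_hy-R\|\le CD.
\end{equation}
Apply \eqref{frame1} and \eqref{starstar} with the positive and negative parts of $\xi$, whose derivatives are bounded by $C/\ell$. Both parts have integral $L/(3\pi)$, and $A^0$ is constant on $O$. We obtain $|\int_0^L\xi A_{12}|\ge L/(3\pi)-CD/\ell$. Lemma \ref{lem:strain} and \eqref{mix} then give
\begin{equation}\label{osc}
\Big|\int_0^L\xi\,\cA(E(y))_{12}\Big|\ge\frac L{3\pi}-\frac{CD}\ell.
\end{equation}

\emph{Step 4: counting the transitions.} On $O\times\omega$, let $j(x)\in\{0,1\}$ indicate the smaller term in the integrand of $X(y)$, and put $\bar E=E^0+jx_2I$. This field is bounded independently of $\beta$, and $\int_{O\times\omega}|E(y)-\bar E|^2\le CD/\beta$. Given $\eps\in(0,1/4)$, take $\gamma$ from Lemma \ref{lem:lock} for $\lambda_0=0$ and $\lambda_1=x_2$. For small $\ell$ we have $h\le\gamma$ and $2h\le\ell$.

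Call a period $J$ good if $\int_{J\times\omega}|E(y)-\bar E|^2\le\gamma h$. At most $CD/(\gamma\ell^2)$ periods are not good. Cover a good period by at most $C\ell/h$ slabs of length $2h$ inside it, with consecutive overlaps of length at least $h$. Lemma \ref{lem:lock} applies to each of them. Since $\eps<1/4$, the prevailing value of $j$ is the same for all. So $j$ is constant on $J\times\omega$ outside a set of measure $C\eps\ell$. On $O$ we have
$$\cA(\bar E)_{12}=\frac b{2\beta}+\frac1{\mu_2}\int_\omega jx_2^2,$$
and $\xi$ has mean zero on every period. Thus a good period contributes at most $C\eps\ell$ to $\int\xi\,\cA(\bar E)_{12}$, and any other period at most $C\ell$. With \eqref{osc} we arrive at
$$\frac L{3\pi}\le\frac{CD}\ell+C\sqrt D+C\eps+\frac{CD}{\gamma\ell},$$
where $C$ does not depend on $\eps$. Fix $\eps$ with $C\eps\le L/(6\pi)$. It follows that $D\ge c\ell$.
\end{proof}

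\begin{corollary}\label{cor:nonlocal}
Let $s>0$ be small, and take $\beta=s/h$ in \eqref{example}. Then there is no sequence $h_n\to0$ along which $\cE^{h_n}$ $\Gamma$-converges to a local rod energy. Hence the condition $h\eta_2(h)\to0$ in Definition \ref{def:adm} cannot be weakened.
\end{corollary}
\begin{proof}
Suppose that $\cF$ is such a limit. By \eqref{slab3}, $\cF(R)\ge c_1\|R'\|^2$ with $c_1=c_1(\omega,\eta_1)$. Let $K,c$ be given by Theorem \ref{thm:sharp}, and let $s\le c$. Let $\cG_n$ be $K$-Lipschitz and normalized by $\cG_n(I)=0$. By separability, a subsequence converges pointwise to some $\cG$, and then $\cG_n(Y_n)\to\cG(Y)$ whenever $Y_n\to Y$. Almost minimizers have bounded energy and are therefore precompact. So $\inf(\cE^{h_n}+\cG_n)$ and $\inf(\cF+\cG_n)$ both tend to $\min(\cF+\cG)$. This shows that $\dK(\cE^{h_n},\cF)\to0$, whereas Theorem \ref{thm:sharp} gives $\dK(\cE^{h_n},\cF)\ge c\sqrt s$. The last assertion follows because the classes $\cW(\eta_1,\eta_2,\infty)$ increase with $\eta_2$.
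\end{proof}

\begin{remark}
For fixed $\beta$ and $x_2\ne0$, the density \eqref{example} equals $\beta\dd^2$ near $\SO$. So it has a quadratic expansion for every $h$. By Step 1 and Lemma \ref{lem:strain}, every $\Gamma$-limit satisfies $\cF\ge\cL$, with equality at $R^0$ and $R^1$. As a function of $R^tR'$ it is convex, and hence affine on the segment from $A^0$ to $A^1$. Its density is therefore not a positive definite quadratic form. Thus the uniformity in $h$ of \eqref{expansion} is essential for a quadratic limit.
\end{remark}

\subsection{Characterization of limit energy densities}

\begin{theorem}\label{thm:closure}
Let $\beta(h)\to\infty$ and $h\beta(h)\to0$. For every convex rod density $f$ there are $\eta_1>0$ and $W^h\in\cW(\eta_1,\beta(h),\infty)$, defined for all small $h$, such that $\cE^h$ $\Gamma$-converges to the local rod energy with density $f$. Consequently, the $\Gamma$-limits of admissible families are exactly the local rod energies with convex rod densities.
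\end{theorem}
\begin{proof}
Let $f\ge c_1|A|^2$, and fix a cell length $\delta(h)$ as in Theorem \ref{thm:gamma}.

\emph{Step 1: finitely many wells.} Let $A_0=0$ and $g_0=0$. Let $A_1,\dots,A_q\in\Msk\setminus\{0\}$, and let $g_j\in L^\infty(0,L)$ be Borel functions with $g_j\ge\frac12c_1|A_j|^2$. Choose distinct numbers $\lambda_j\in[0,|A_j|]$, and put
\begin{gather*}
E_j=\sym\iota(A_jd_\omega)+\lambda_j(e_2\otimes e_2+e_3\otimes e_3),\\
W^h(x,F)=\min_{0\le j\le q}\Big\{\beta(h)\dist^2\big(F,\SO(I+hE_j)\big)+h^2g_j(x_1)/|\omega|\Big\}.
\end{gather*}
Since $|E_j|\le C(\omega)|A_j|$, we have $W^h\in\cW(\eta_1,\beta(h),\infty)$ as soon as $\beta(h)\ge2\eta_1$, with $\eta_1$ depending only on $c_1$ and $\omega$. We claim that $\Phi^h(\cdot,M)$ converges weakly-$*$ to
$$\Psi(\cdot,M)=\max_{0\le j\le q}\{M\cdot A_j-g_j\}.$$
By Theorem \ref{thm:gamma} we may pass to a sequence along which $\Phi^h$ converges to some $\Phi$ and $\cE^h$ $\Gamma$-converges to the energy $\cF$ with density $\Phi^*$. We have to show that $\Phi=\Psi$.

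Let $O$ be an interval, $R$ a frame of $A_j\chi_O$, and $\vartheta=\min\{1,\dist(\cdot,\R\setminus O)/h\}$. Put
$$y=\int_0^{x_1}Re_1+h(1+h\lambda_j\vartheta)Rd_\omega.$$
Then $|\nabla_hy-R|\le Ch$ everywhere, $\nabla_hy=R$ outside $O$, and $\dist(\nabla_hy,\SO(I+hE_j))\le Ch^2$ where $\vartheta=1$. So $\cE^h(y)\le\int_Og_j+Ch\beta(h)$, and in the limit $\int_O\Phi^*(x_1,A_j)\le\int_Og_j$. As $O$ is arbitrary, $\Phi^*(\cdot,A_j)\le g_j$. This means that $\Phi\ge\Psi$.

Conversely, let $\nabla_hy^h\to R$ with bounded energy, and let $j^h(x)$ be an index attaining the minimum in $W^h(x,\nabla_hy^h)$. For small $h$,
$$|\Pi(F)^tF-I-hE_j|\le C\dist\big(F,\SO(I+hE_j)\big).$$
Indeed, near $\SO$ this follows from the smoothness of $\sqrt{F^tF}$, and elsewhere from the triangle inequality. Hence $\|E(y^h)-E_{j^h}\|^2\le C/\beta(h)\to0$. Cut $\Omega$ into slabs of length $2h$ and a shorter remainder. For every $\eps$, the slabs which violate the hypothesis of Lemma \ref{lem:lock} have total measure at most $C/(\gamma\beta(h))$. So there are functions $k^h(x_1)$ with $|\{j^h\ne k^h\}|\to0$. It follows that $\cA(E(y^h))-A_{k^h}\to0$ in $H$. By Lemma \ref{lem:strain}, $A_{k^h}\rightharpoonup R^tR'$. For every $M\in H$ we obtain
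$$\liminf\cE^h(y^h)\ge\liminf\int_0^Lg_{k^h}\ge\int_0^L\big(M\cdot R^tR'-\Psi(x_1,M)\big).$$
The same lower bound then holds for $\cF(R)$. Taking Legendre transforms on $H$ gives $\int_0^L\Phi(x_1,M)\le\int_0^L\Psi(x_1,M)$ for all $M\in H$. Both integrands vanish at $M=0$, so $\Phi\le\Psi$. The claim is proved.

\emph{Step 2: approximation.} For integers $k\ge c_1$ put $f_k(x_1,A)=\min_B\{f(x_1,B)+k|A-B|^2\}$. This function is continuous in $A$, and
$$\tfrac12c_1|A|^2\le f_k(x_1,A)\le k|A|^2,\qquad f_k^*(x_1,M)=f^*(x_1,M)+\frac{|M|^2}{4k}.$$
Take a dense sequence $(A_j)$ in $\Msk\setminus\{0\}$ and $g_j=f_k(\cdot,A_j)$. The functions $\Psi$ of Step 1 increase to $f_k^*$ as $q\to\infty$, and $f_k^*\to f^*$ as $k\to\infty$. The constant $\eta_1$ does not depend on $q$ or $k$. Weak-$*$ convergence is metrizable on bounded sets, and by \eqref{lip} countably many $M$ suffice. So a diagonal choice $k=k(h)$, $q=q(h)$ gives $\Phi^h(\cdot,M)\to f^*(\cdot,M)$ weakly-$*$ for all $M$. Theorem \ref{thm:gamma} completes the proof.
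\end{proof}

\section{Appendix}

Here we prove two selection lemmas and two truncation lemmas.

\begin{lemma}\label{lem:choice}
Let $\eps_1,\dots,\eps_p\ge0$, $T>1$ and $\tau\ge0$. There is $s\in\{1,\dots,p\}$ such that
$$T\eps_s-\sum_{k\le s}\eps_k+\tau s\le\frac Tp\sum_{k\le p}\eps_k+\tau T.$$
\end{lemma}
\begin{proof}
Put $\theta=1-1/T$ and $Z=\sum_{s\le p}\theta^{s-1}\ge p\theta^p$. Average the left-hand side with the weights $\theta^{s-1}/Z$. The coefficient of $\eps_k$ is
$$\frac1Z\Big(T\theta^{k-1}-\sum_{s=k}^p\theta^{s-1}\Big)=\frac{T\theta^p}Z\le\frac Tp.$$
The weights are those of a geometric distribution with mean $T$, conditioned on $s\le p$. So the average of $s$ is at most $T$.
\end{proof}

\begin{lemma}[\cite{BG81}]\label{lem:round}
Let $V_1,\dots,V_N\subset\R^m$ be finite sets of diameter at most $\Lambda$, and let $\bar v_i$ belong to the convex hull of $V_i$. There are $v_i\in V_i$ with $|\sum_{i\le k}(v_i-\bar v_i)|\le m\Lambda$ for all $k$.
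\end{lemma}
\begin{proof}
We recall the argument. At step $k$, consider the $k$-tuples of probability measures on $V_1,\dots,V_k$ whose barycentres add up to $\sum_{i\le k}\bar v_i$, and which retain the Dirac masses chosen at step $k-1$. They form a nonempty polytope, and we choose a vertex. At most $m$ of its measures are not Dirac masses. Otherwise there would be $m+1$ independent two-sided perturbations, and a nontrivial combination of them would preserve the sum. After step $N$, pick $v_i$ in the support of the $i$-th measure. For every $k$, all but at most $m$ of $v_1,\dots,v_k$ coincide with the barycentres at step $k$.
\end{proof}

We use the following form of \cite[Proposition A.1]{FJM02}; see also \cite[Section 3]{CDM14}. If $U$ is a bounded Lipschitz domain, $w\in W^{1,1}(U;\R^3)$ and $\lambda>0$, there is a $C(U)\lambda$-Lipschitz map $w_\lambda$ with
\begin{equation}\label{fjmtr}
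|\{w_\lambda\ne w\}|\le\frac{C(U)}\lambda\int_{\{|\nabla w|>\lambda\}}|\nabla w|.
\end{equation}

\begin{lemma}\label{lem:trunc}
Let $W^h\in\cW(\eta_1,\eta_2,\rho)$ with $\rho<\infty$, and let $\tE^h(y)\le\Lambda$. If $h\le h_0$, there is $\hat y\in W^{1,2}(\Omega;\R^3)$ with
$$\cE^h(\hat y)\le\tE^h(y)+Ch^\alpha,\qquad\|\nabla_h\hat y-\nabla_hy\|\le Ch.$$
Here $\alpha=c(\omega)\eta_1/\eta_2\le1/4$, and $C,h_0$ depend only on $\omega,L,\eta_1,\eta_2,\rho,\Lambda$.
\end{lemma}
\begin{proof}
In this proof $C$ and $C_0$ depend only on $\omega$. Pass by \eqref{blowup} to the map $\varphi$ on $Z=(0,L/h)\times\omega$, and put $d=\dd(\nabla\varphi)$. Then $\tE^h(y)=h^{-1}\int_Z\widetilde W^h(\cdot,\nabla\varphi)$ and $\int_Zd^2\le h\Lambda/\eta_1$. Cover $Z$ by the sets $U_k=(a_k,a_k+2)\times\omega\subset Z$, with constant spacing $a_{k+1}-a_k\in[1/2,1]$. Let $\zeta_k(z_1)$ be the piecewise affine partition of unity with nodes $a_k+1$.

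\emph{Step 1: truncation at a given level $\lambda$.} Apply Theorem \ref{thm:rig}(b) on $U_k$ with $p=3/2$, $q=3$, $f=d\chi_{\{d>\lambda\}}$ and $g=d-f$. We obtain $\nabla\varphi=R_k+F+G$. Where $|F+G|>\lambda$ we have $|F+G|/\lambda\le C(|F/\lambda|^{3/2}+|G/\lambda|^3)$. Hence \eqref{fjmtr}, applied to $\varphi-R_kz$, gives $\varphi_k$ on $U_k$ with
\begin{equation}\label{tr1}
|\nabla\varphi_k-R_k|\le C\lambda,\qquad\lambda^2|\{\varphi_k\ne\varphi\}|\le C\int_{U_k}d^2\kappa(d/\lambda),
\end{equation}
where $\kappa(s)=\min\{s,s^{-1/2}\}\le1$. Let $\lambda\ge\lambda_0:=C(h\Lambda/\eta_1)^{1/2}$, with $C$ so large that $|\{\varphi_k\ne\varphi\}|\le|\omega|/4$. Then $\varphi_k=\varphi_{k+1}$ on a subset of $U_k\cap U_{k+1}$ of positive measure. Therefore $|R_k-R_{k+1}|\le C\lambda$, and $|\varphi_k-\varphi_{k+1}|\le C\lambda$ on $U_k\cap U_{k+1}$. So $\hat\varphi=\sum_k\zeta_k\varphi_k$ satisfies $|\nabla\hat\varphi-R_k|\le C_0\lambda$ on $U_k$. Up to a null set, $\Sigma=\{\nabla\hat\varphi\ne\nabla\varphi\}$ contains $\{d>C_0\lambda\}$, and $\lambda^2|\Sigma|\le C\int_Zd^2\kappa(d/\lambda)$.

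Let $\bar R_k$ be the rotation given by Theorem \ref{thm:rig}(a) on $U_k$. Comparing it with $R_k$ on $\{\varphi_k=\varphi\}$ shows that $|\bar R_k-R_k|\le C\lambda$. Consequently
\begin{equation}\label{tr2}
\int_Z|\nabla\hat\varphi-\nabla\varphi|^2\le C\lambda^2|\Sigma|+C\int_Zd^2\le C\int_Zd^2.
\end{equation}
If also $\lambda\le\lambda_1:=\sqrt\rho/C_0$, then $W^h$ and $\widetilde W^h$ agree at $\nabla\hat\varphi$. Using (W2) on $\Sigma$, we obtain
\begin{equation}\label{tr3}
\int_ZW^h(\cdot,\nabla\hat\varphi)-\int_Z\widetilde W^h(\cdot,\nabla\varphi)\le\int_Zd^2\Big(C\eta_2\kappa(d/\lambda)-\eta_1\chi_{\{d>C_0\lambda\}}\Big).
\end{equation}

\emph{Step 2: choice of the level.} Let $0<a\le1/2$, and let $h$ be so small that $2\lambda_0^a\le\lambda_1^a$. Fix a point of $Z$, and let $t$ be the element of $[\lambda_0,\lambda_1]$ nearest to $d/C_0$. The function $\kappa$ increases on $[0,1]$ and decreases afterwards. So $\kappa(d/\lambda)\le C\kappa(t/\lambda)$ for $\lambda\in[\lambda_0,\lambda_1]$. Since $\int_0^\infty\kappa(t/\lambda)\lambda^{a-1}\ud\lambda\le4t^a$, we have
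$$\int_{\lambda_0}^{\lambda_1}\Big(C\eta_2\kappa(d/\lambda)-\eta_1\chi_{\{d>C_0\lambda\}}\Big)\lambda^{a-1}\ud\lambda\le C\eta_2t^a-\frac{\eta_1}a(t^a-\lambda_0^a)\le\frac{\eta_1}a\lambda_0^a,$$
provided $a=c(\omega)\eta_1/\eta_2$ with $c(\omega)$ small. The weight has total mass at least $\lambda_1^a/(2a)$. So for some $\lambda\in[\lambda_0,\lambda_1]$ the right-hand side of \eqref{tr3} is at most
$$2\eta_1(\lambda_0/\lambda_1)^a\int_Zd^2\le2h\Lambda(\lambda_0/\lambda_1)^a.$$
Scaling back and using \eqref{tr2}, we obtain the claim with $\alpha=a/2$.
\end{proof}

\begin{lemma}\label{lem:bdry}
Let $U=(0,\ell)\times\omega$, let $w\in W^{1,2}(U;\R^3)$ vanish on $\{0,\ell\}\times\omega$, and let $\lambda_1>1$. There are $\lambda\in[1,\lambda_1]$ and a Lipschitz map $\hat w$, vanishing on the same set, such that
$$|\nabla\hat w|\le C\lambda,\qquad\lambda^2|\{\hat w\ne w\}|\le\frac C{\log\lambda_1}\int_U|\nabla w|^2.$$
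The constant is uniform for $\ell$ in compact subsets of $(0,\infty)$.
\end{lemma}
\begin{proof}
By a dilation in $z_1$ we may take $\ell=1$. Put $\sigma=\min\{z_1,1-z_1\}$ and $g=|\nabla w|+|w|/\sigma$. Hardy's inequality gives $\int_Ug^2\le C\int_U|\nabla w|^2$. Obtain $\hat w$ from the map $w_\lambda$ of \eqref{fjmtr} by truncating each component at $\pm\lambda\sigma$. Then $|\nabla\hat w|\le C\lambda$ and $\lambda^2|\{\hat w\ne w\}|\le C\lambda\int_{\{g>\lambda\}}g$. The integral of the right-hand side over $(1,\lambda_1)$ with respect to $\mathrm d\lambda/\lambda$ is at most $C\int_Ug^2$. So some level $\lambda$ has the required property.
\end{proof}

\end{document}
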